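\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ga}{\mathbf{\Gamma}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

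\begin{document}

\title{Gaussian bounds for parabolic SPDEs under H\"ormander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided Gaussian estimates for the fundamental solution of a linear SPDE on the torus whose diffusion vector fields satisfy H\"ormander's condition. The diffusion matrix is random and only bounded and measurable, and the gradient noise is given by arbitrary smooth vector fields. The estimates are governed by a two-parameter geometry in which the noise takes part. From step three on, this geometry can differ from the Carnot--Carath\'eodory one, even in the on-diagonal exponent. The main tool is an inequality that compares any two divergence form evolutions built on the same time-dependent vector fields.
\end{abstract}

\section{Introduction}

When a diffusion is observed through a part of its driving noise, its conditional law evolves by a stochastic partial differential equation (SPDE). For instance, let
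\begin{equation}\label{signal}
 d\xi_t=V_j(\xi_t)\circ dB^j_t-S_k(\xi_t)\circ dW^k_t ,
\end{equation}
where $B$ and $W$ are independent Wiener processes. If $\xi$ starts from a point, the density of $\xi_t$ given $W$ is the fundamental solution of a linear SPDE with gradient noise. When the fields $S_k$ vanish and the brackets of the $V_j$ span the whole space, this density has Gaussian bounds from above and below in terms of the Carnot--Carath\'eodory distance \cite{JSC,KS}. Our purpose is to find the corresponding bounds in the presence of $W$, and to prove them without any regularity of the diffusion matrix.

Let $W^1,\dots,W^{d_1}$ be independent Wiener processes on a complete filtered probability space. On the torus $\T^d=(\R/2\pi\mathbb Z)^d$ and for $t\in[0,1]$ we study the equation
\begin{equation}\label{SPDE}
 du_t=\Big(\LL_tu_t+\frac12\GG_k\GG_ku_t\Big)dt+\GG_ku_t\,dW^k_t,\qquad \GG_k=S_k+h_k,
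\end{equation}
where
\begin{equation}\label{L}
 \LL_tu=-V_j^*\big(a_t^{jl}V_lu+b^j_tu\big)+\tilde b^j_tV_ju+c_tu .
\end{equation}
Here $V_1,\dots,V_{d_0}$ and $S_1,\dots,S_{d_1}$ are smooth vector fields, $V_j^*=-V_j-\dv V_j$, and the $h_k$ are smooth functions. The coefficients $a,b,\tilde b,c$ are random, bounded and measurable. Repeated indices are summed. The conditional density of \eqref{signal} corresponds to $\LL=\frac12V_j^*V_j^*$ and $h_k=\dv S_k$.

For uniformly parabolic SPDEs with H\"older coefficients, two-sided Gaussian bounds were proved by Pascucci and Pesce \cite{PP}: the fundamental solution is comparable to a heat kernel composed with the inverse of the flow generated by the noise. Short-time asymptotics in the smooth elliptic case are due to Sowers \cite{Sowers}. In \cite{PP} it is suggested that the method should extend to the strong H\"ormander condition, and the same authors later treated the two-dimensional Langevin equation \cite{PP2}. For general H\"ormander fields, the results known to us concern smoothness. We mention Chaleyat-Maurel and Michel \cite{CM}, Krylov's theorems on hypoellipticity and on the filtering kernel \cite{Kr1,Kr2}, and the rough path version of Bugini, Coghi and Nilssen \cite{BCN}. For a measurable diffusion matrix and regular gradient noise, Agresti, Sauerbrey and Veraar \cite{ASV} recently proved H\"older continuity in the uniformly parabolic case.

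We obtain two-sided bounds under the strong H\"ormander condition of any step, with a measurable diffusion matrix (Theorem \ref{main}). They are in general not the direct analogue of those in \cite{PP}. During a time $\delta^2$, a control of length $\rho$ moves a point by about $\rho^p\delta^q$ along a bracket with $p\ge1$ factors $V_j$ and $q$ factors $S_k$. The balls that describe the kernel therefore have two parameters, like those of Tao and Wright \cite{TW} and Street \cite{Street}. Corollary \ref{cor} says exactly when they may be replaced by Carnot--Carath\'eodory balls.

As in \cite{Kr1,PP}, we first remove the noise by the It\^o--Wentzell formula. The transformed vector fields span a distribution that rotates in time. The energy forms at two different times are then not comparable, so the theory based on doubling and Poincar\'e inequalities \cite{Sturm} does not apply. We replace it by the inequality
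\begin{equation}\label{intro}
 (\psi,P\phi)\ge(\psi,P'\phi)^\theta,\qquad \phi,\psi\ge0,\quad\|\phi\|_2=\|\psi\|_2=1 .
\end{equation}
It holds for the solution operators $P,P'$ of any two divergence form equations without lower order terms that are built on the same fields, and $\theta$ depends only on the ellipticity constant (Theorem \ref{comp}). We are not aware of an earlier statement of \eqref{intro}. Its proof uses the logarithmic integral of Nash \cite{Nash,FS} with a moving weight, an idea found in \cite{NS}. Our weight is the entropic interpolation (see \cite{Leonard}) of the second equation. The inequality transfers both the upper and the lower bound from a smooth model equation. For the model we use nilpotent approximation and a control argument, in the spirit of \cite{KS,BAL}.

Some restrictions remain. The space is compact, and the fields $V_j,S_k$ depend neither on time nor on $\omega$. The Stratonovich drift has the form allowed by \eqref{L}, which excludes the Langevin equation. A condition on the drift is unavoidable: Ben Arous and L\'eandre \cite{BAL} showed that a general drift can make the heat kernel exponentially small on the diagonal, even under the strong H\"ormander condition and at a point where the drift vanishes.

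Section \ref{sec2} contains the statements and an example. In Section \ref{sec3} we describe the geometry and carry out the change of coordinates. Section \ref{sec4} is deterministic and proves the comparison principle. In Section \ref{sec5} we estimate the model and complete the proofs.

\section{Assumptions and main results}\label{sec2}

We write $(f,g)=\int_{\T^d}fg\,dx$, and $B_\eta$ for the open ball of $\R^d$ with centre $0$ and radius $\eta$. Let $Y=(Y_1,\dots,Y_{d_0})$ be time-dependent vector fields on $\T^d$, measurable in $t$, with bounded $x$-derivatives of all orders. Put $\nabla_Yv=(Y_1v,\dots,Y_{d_0}v)$. We denote by $\Cl_Y(\lambda,\kappa)$ the class of operators $L_t$ given by
\begin{equation}\label{form}
 (L_tv,\varphi)=\int\Big(-(a\nabla_Yv+bv)\cdot\nabla_Y\varphi+(\tilde b\cdot\nabla_Yv+cv)\varphi\Big)dx,
\end{equation}
with coefficients measurable in $(t,x)$ and such that
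\[
 a\xi\cdot\xi\ge\lambda^{-1}|\xi|^2,\qquad|a\xi|\le\lambda|\xi|,\qquad|b|^2+|\tilde b|^2+|c|\le\kappa .
\]
The matrix $a$ need not be symmetric. The Cauchy problem for $\partial_tv=L_tv$ is well posed among continuous $L^2$-valued functions with $\nabla_Yv\in L^2_{t,x}$; see Section \ref{prelim}. We call its solution operators $P_{s,t}$, $s\le t$, an \emph{evolution of class} $\Cl_Y(\lambda,\kappa)$, and we write $P_J=P_{s,t}$ if $J=[s,t]$.

\begin{assumption}[\bf Coercivity]\label{A1}
The coefficients in \eqref{L} are predictable in $(t,\omega)$, jointly with Borel measurability in $x$. For some constant $\lambda\ge2$ we have $\LL\in\Cl_V(\lambda,\lambda)$ almost surely.
\end{assumption}

\begin{assumption}[\bf H\"ormander's condition]\label{A2}
The fields $V_j,S_k$ and the functions $h_k$ are smooth, deterministic and independent of time. For some $r\ge1$, the brackets of $V_1,\dots,V_{d_0}$ of length at most $r$ span $\R^d$ at every point.
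\end{assumption}

\begin{definition}
A solution of \eqref{SPDE} on $[\tau,1]$ is a continuous adapted $L^2$-valued process $u$, with $\nabla_Vu\in L^2_{t,x}$ a.s., which satisfies \eqref{SPDE} when tested against smooth functions. A fundamental solution is a random kernel $\Ga(t,x;\tau,y)$ such that, for all $\tau$ and $\phi\in L^2$,
\[
 \PP_{\tau,t}\phi(x):=\int\Ga(t,x;\tau,y)\phi(y)\,dy,\qquad t>\tau,
\]
is the unique solution with value $\phi$ at time $\tau$.
\end{definition}

Let $X_{\tau,t}$ be the stochastic flow of diffeomorphisms (see \cite{Kunita}) defined by
\begin{equation}\label{flow}
 dX_{\tau,t}(x)=-S_k(X_{\tau,t}(x))\circ dW^k_t,\qquad X_{\tau,\tau}(x)=x .
\end{equation}

We now introduce the geometry. Let $\Br$ be the finite set of formal iterated brackets of the $V_j$ and $S_k$ that have length at most $r$ and contain at least one $V_j$. It includes the $V_j$ themselves. If $U\in\Br$ has $p$ factors $V_j$ and $q$ factors $S_k$, we put $|U|=p+q$ and, for $\rho>0$ and $\delta\ge0$,
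\[
 Z_U=\rho^p\delta^qU,\qquad Q_{\rho,\delta}(x)=\sum_{U\in\Br}Z_U(x)\otimes Z_U(x),\qquad\Lambda_{\rho,\delta}=\sqrt{\det Q_{\rho,\delta}} .
\]
The matrix $Q_{\rho,\delta}$ is positive definite. Let $\dist_{\rho,\delta}$ be the distance of the Riemannian metric $Q_{\rho,\delta}^{-1}$, and set
\begin{equation}\label{dist}
 \dd_\delta(x,y)=\inf\{\rho>0:\dist_{\rho,\delta}(x,y)\le1\},\qquad\Lambda_\delta=\Lambda_{\delta,\delta}.
\end{equation}
We shall see that $\dd_\delta$ is a distance and that $\Lambda_\delta(x)$ is comparable to the volume of the $\dd_\delta$-ball with centre $x$ and radius $\delta$. By \cite{NSW}, $\dd_0$ is equivalent to the Carnot--Carath\'eodory distance of the $V_j$, and $\Lambda_{\delta,0}$ to the volume of its balls of radius $\delta$.

A family $K=(K_I)$ of random variables $K_I\ge1$, indexed by the closed intervals $I\subset[0,1]$, is called \emph{admissible} if $K_I$ is measurable with respect to the increments of $W$ in $I$ and
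\[
 \sup_IE[K_I^p]<\infty\qquad\text{for every }p<\infty .
\]

\begin{theorem}[\bf Gaussian bounds]\label{main}
Under Assumptions \ref{A1} and \ref{A2}, equation \eqref{SPDE} has a fundamental solution $\Ga$. There is an admissible family $\mu$, which depends on $a,b,\tilde b,c$ only through $\lambda$, with the following property. For each $I$, almost surely, for all $[\tau,t]\subset I$ with $t-\tau\ge|I|/2$ and a.e.\ $x,y\in\T^d$,
\begin{equation}\label{bounds}
 \frac{e^{-\mu_I}}{\Lambda_\delta(y)}\exp\bigg(-\mu_I\frac{\dd_\delta\big(X_{\tau,t}^{-1}(x),y\big)^2}{t-\tau}\bigg)
 \le\Ga(t,x;\tau,y)\le
 \frac{e^{\mu_I}}{\Lambda_\delta(y)}\exp\bigg(-\frac{\dd_\delta\big(X_{\tau,t}^{-1}(x),y\big)^2}{\mu_I(t-\tau)}\bigg),
\end{equation}
where $\delta=\sqrt{t-\tau}$. Moreover there is a deterministic $\alpha>0$ such that, for each fixed $\tau<t$, the kernel a.s.\ has a version that is $\alpha$-H\"older continuous in $(x,y)$.
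\end{theorem}

Intervals $I$ with rational endpoints give the bounds for all $\tau<t$ on one event of probability one. The constant cannot in general be chosen independent of the interval; see Remark \ref{rem}.

\begin{corollary}\label{cor}
Theorem \ref{main} remains true with $\dd_0$ and $\Lambda_{\delta,0}$ in place of $\dd_\delta$ and $\Lambda_\delta$ if and only if there is a constant $C$ such that
\begin{equation}\label{dom}
 Q_{\delta,\delta}(x)\le CQ_{\delta,0}(x),\qquad x\in\T^d,\quad0<\delta\le1 .
\end{equation}
This condition holds for every noise if $r\le2$. It can fail if $r=3$.
\end{corollary}

The passage to measurable coefficients rests on the following deterministic result, in which no bracket condition is assumed.

\begin{theorem}[\bf Comparison principle]\label{comp}
There are constants $\theta>1$ and $C$, depending only on $\lambda$, such that any two evolutions $P,P'$ of class $\Cl_Y(\lambda,\kappa)$ satisfy
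\[
 (\psi,P_{s,t}\phi)\ge e^{-C\kappa(t-s)}\,(\psi,P'_{s,t}\phi)^\theta
\]
for all $s<t$ and all $\phi,\psi\ge0$ with $\|\phi\|_2=\|\psi\|_2=1$.
\end{theorem}

Theorem \ref{comp} is proved in Section \ref{pcomp}, Theorem \ref{main} in Section \ref{pmain}, and the corollary in Section \ref{pcor}.

\subsection{A stochastic Grushin equation}\label{example}

On $\T^2$ take
\[
 V_1=\partial_1,\qquad V_2=\sin^2(x_1)\,\partial_2,\qquad S_1=\sin(x_1)\,\partial_2,\qquad h_1=0 .
\]
Here $r=3$ and $[V_1,S_1]=\cos(x_1)\partial_2$. For small $x_1$ and $\rho,\delta\le1$, the matrix $Q_{\rho,\delta}$ is diagonal, with entries comparable to $\rho^2$ and $(\rho x_1^2+\rho^3+\rho\delta)^2$. Therefore
\[
 \Lambda_\delta(0)\asymp\delta^3,\qquad\Lambda_{\delta,0}(0)\asymp\delta^4,\qquad\dd_\delta\big((0,x_2),0\big)\asymp\min\big\{|x_2|/\delta,\ |x_2|^{1/3}\big\}.
\]
The flow fixes the line $x_1=0$ pointwise. Up to the random constants in \eqref{bounds}, the kernel $\Ga(t,(0,x_2);0,0)$ thus behaves like
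\[
 t^{-3/2}\exp\bigg(-\min\Big\{\frac{x_2^2}{t^2},\frac{|x_2|^{2/3}}{t}\Big\}\bigg).
\]
Without noise it behaves like $t^{-2}\exp(-|x_2|^{2/3}/t)$. The noise lowers the peak by a power of $t$ and creates a new regime for $|x_2|\le t^{3/4}$.

\begin{remark}\label{rem}
In this example let $\LL=\frac12(V_1^2+V_2^2)$. Then $\Ga(t,\cdot;0,0)$ is the density, given $W$, of the process \eqref{signal} started at $0$. Its second coordinate equals $-\int_0^t(W_t-W_s)\,dB_s^1$, up to an error of order $t^{3/2}$ in $L^2$. Along $t=2^{-n}$ the conditional law of $\xi^2_t/t$ is therefore asymptotically Gaussian, with variance $t^{-2}\int_0^t(W_t-W_s)^2ds$. By scaling and Blumenthal's zero-one law these variances are a.s.\ unbounded. The upper bound in \eqref{bounds}, with one constant for all $t$, would make these laws tight. So no such constant exists.
\end{remark}

\section{It\^o--Wentzell change of coordinates}\label{sec3}

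In Sections \ref{sec3} and \ref{sec5}, $C$ denotes a deterministic constant depending only on $\lambda$ and on the data in Assumption \ref{A2}. The letter $K$ denotes $K_I$ for some admissible family. Both may increase from line to line. Sums, products and powers of admissible families are admissible. We shall also use the following fact. Let $I_{n,1},\dots,I_{n,n}$ be the subdivision of $I$ into $n$ equal parts. If $K$ is admissible and $\e>0$, then
\begin{equation}\label{union}
 \sup_{n\ge1}\max_{i\le n}\,n^{-\e}K_{I_{n,i}}\quad\text{is admissible},
\end{equation}
because its $p$-th moment is at most $\sum_nn^{1-\e p}\sup_JE[K_J^p]$.

\subsection{Preliminary geometric estimates}

Every $U\in\Br$ has $p\ge1$. Hence
\begin{equation}\label{scal}
 \dist_{\ell\rho,\delta}\le\ell^{-1}\dist_{\rho,\delta},\qquad\ell\ge1 .
\end{equation}
If $\dist_{\rho,\delta}(x,y)\le1$ and $\dist_{\rho',\delta}(y,z)\le1$, then \eqref{scal} gives $\dist_{\rho+\rho',\delta}(x,z)\le1$. Thus $\dd_\delta$ is a distance. Assumption \ref{A2} gives $Q_{\rho,\delta}\ge C^{-1}\min\{\rho,\rho^r\}^2$. From this and the definitions, for $0<\delta'\le\delta\le1$,
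\begin{equation}\label{elem}
\begin{gathered}
 \dd_\delta(x,y)\le C|x-y|^{1/r},\qquad C^{-1}\delta^{rd}\le\Lambda_\delta\le C,\\
 \dd_\delta\le\dd_{\delta'}\le(\delta/\delta')^r\dd_\delta,\qquad\Lambda_{\delta'}\le\Lambda_\delta\le(\delta/\delta')^{rd}\Lambda_{\delta'} .
\end{gathered}
\end{equation}
Also $\Lambda_\delta\le\Lambda_{\rho,\delta}\le(\rho/\delta)^{rd}\Lambda_\delta$ for $\rho\ge\delta$. It is convenient to put
\[
 D_\delta(x,y)=1+\dd_\delta(x,y)/\delta .
\]

We use the following result of Street \cite[Theorem 4.1]{Street}, which extends the scaling maps of \cite{NSW,TW}. Suppose that finitely many smooth fields $Z_i$ span $\R^d$ everywhere and that $[Z_i,Z_j]=\sum_lc_{ij}^lZ_l$. Then for each $x$ there is a diffeomorphism $\Phi$ of $B_1$ onto a neighbourhood of $x$, with $\Phi(0)=x$, such that
\begin{equation}\label{chart}
 \|\Phi^*Z_i\|_{C^5(B_1)}\le C,\qquad\sum_i\Phi^*Z_i\otimes\Phi^*Z_i\ge C^{-1}.
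\end{equation}
Here $\Phi^*Z=(\nabla\Phi)^{-1}Z\circ\Phi$. The constant depends only on $d$, on the number of fields, and on upper bounds for the $Z_i$, the $c_{ij}^l$ and finitely many of their derivatives.

\begin{lemma}\label{geom}
Let $0<\delta\le\rho\le1$ and $x\in\T^d$.
\begin{itemize}
\item[i)] The fields $Z_U$ admit a chart $\Phi=\Phi_{x,\rho,\delta}$ as in \eqref{chart}, with $C$ independent of $x,\rho,\delta$.
\item[ii)] We have $|Z_U\log\Lambda_{\rho,\delta}|\le C$ and $|\det\nabla\Phi|\asymp\Lambda_{\rho,\delta}(x)$. For $\eta\le\frac12$, the set $\Phi(B_\eta)$ contains $\{y:\dd_\delta(x,y)\le\eta\rho/C\}$.
\item[iii)] We have $\Lambda_\delta(y)\le CD_\delta(x,y)^{rd}\Lambda_\delta(x)$ for all $y$. For $\ell\ge2$,
\[
 C^{-1}\Lambda_\delta(x)\le|\{y:D_\delta(x,y)\le\ell\}|\le C\ell^{rd}\Lambda_\delta(x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Assumption \ref{A2},
\begin{equation}\label{pure}
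 \rho^r\partial_i\ \text{ is a combination of the $Z_U$ with coefficients bounded in $C^\infty$},
\end{equation}
uniformly in $\rho,\delta$. If $|U|+|U'|\le r$, then $[Z_U,Z_{U'}]=Z_{[U,U']}$. Otherwise this bracket is a fixed smooth field times a number not exceeding $\rho^r$, and \eqref{pure} applies. This proves i).

Write $Q=Q_{\rho,\delta}$. Differentiation of the determinant gives
\[
 Z_U\log\Lambda_{\rho,\delta}=\dv Z_U+\sum_{U'}Q^{-1}[Z_U,Z_{U'}]\cdot Z_{U'} .
\]
This is bounded, since $Q^{-1}Z_{U'}\cdot Z_{U'}\le1$ for all $U'$. By \eqref{chart}, the metric $Q^{-1}$ is comparable in the chart to the Euclidean one. Hence $|\det\nabla\Phi|\asymp\Lambda_{\rho,\delta}\circ\Phi\asymp\Lambda_{\rho,\delta}(x)$, and $\Phi(B_\eta)$ lies between the $\dist_{\rho,\delta}$-balls about $x$ of radii $\eta/C$ and $C\eta$. With \eqref{scal} this gives ii).

The choice $\rho=\delta$ gives the lower bound in iii). For the other two bounds take $\rho=C\ell\delta$. If $\rho\le1$, the set $\{D_\delta(x,\cdot)\le\ell\}$ lies in $\Phi(B_{1/2})$ and we use ii). If $\rho>1$, the bounds follow from \eqref{elem}.
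\end{proof}

\subsection{Estimates for the flow}

Fix $I=[s_0,s_0+\delta^2]\subset[0,1]$. For $t\in I$ write
\[
 X_t=X_{s_0,t},\qquad Y_j(t)=X_t^*V_j,\qquad H_t(x)=\int_{s_0}^th_k(X_s(x))\circ dW_s^k .
\]
We call this the \emph{frame of $I$}. For a word $\alpha=(\alpha_1,\dots,\alpha_n)$ put
\[
 W^\alpha_t=\int_{s_0<t_1<\dots<t_n<t}\circ\,dW^{\alpha_1}_{t_1}\cdots\circ dW^{\alpha_n}_{t_n},\qquad\ad_S^\alpha U=[S_{\alpha_1},[\dots,[S_{\alpha_n},U]]] .
\]

\begin{lemma}\label{flowlem}
There is an admissible $K$ such that a.s., for all $t\in I$, $U\in\Br$ and $\rho\in[\delta,1]$:
\begin{itemize}
\item[i)] $\|\nabla X_t\|_\infty+\|(\nabla X_t)^{-1}\|_\infty+\|Y_j(t)\|_{C^1}\le K$ and $\|H_t\|_{C^1}+\|\log\det\nabla X_t\|_{C^1}\le K\delta$;
\item[ii)] $|W_t^\alpha|\le K\delta^{|\alpha|}$ for $|\alpha|\le r$, and
\[
 \Big\|X_t^*U-\sum_{|\alpha|\le r-|U|}(-1)^{|\alpha|}W_t^\alpha\ad_S^\alpha U\Big\|_{C^5}\le K\delta^{r-|U|+1};
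\]
\item[iii)] $X_t^*Z_U=\sum_{U'}c_{UU'}Z_{U'}$ with $\|c_{UU'}\|_{C^5}\le K$;
\item[iv)] the ratios $\Lambda_\delta(X_t(x))/\Lambda_\delta(x)$ and $D_\delta(X_t(x),X_t(y))/D_\delta(x,y)$ lie in $[1/K,K]$.
\end{itemize}
\end{lemma}

\begin{proof}
The suprema over $I\times\T^d$ of $(\nabla X_t)^{-1}$ and of the derivatives of $X_t$ have moments of all orders, bounded uniformly in $I$ \cite[Chapter 4]{Kunita}. For every smooth field $U$,
\[
 d(X_t^*U)=-X_t^*[S_k,U]\circ dW^k_t .
\]
Iterating this identity gives the sum in ii). The remainder is a sum of $(r-|U|+1)$-fold Stratonovich integrals of pull-backs of fixed smooth fields. We write them in It\^o form and apply the Burkholder--Davis--Gundy inequality in a Sobolev space of high order. This proves ii), and i) follows in the same way.

Multiply ii) by $\rho^p\delta^q$. The remainder becomes at most $K\rho^r\delta$, so \eqref{pure} gives iii). More precisely, $(c_{UU'})=N+O(K\delta)$, where $N$ has entries bounded by $K$ and is unipotent and triangular with respect to length. In particular $|N^{-1}|\le CK^r$. If $CK^{r+1}\delta\le1$ with $C$ large, the inverse of $(c_{UU'})$ is bounded by $CK^r$. Otherwise $\rho\ge\delta\ge(CK^{r+1})^{-1}$, and both $Q_{\rho,\delta}$ and its pull-back are comparable to the identity, up to a power of $CK$. In both cases, with a new $K$,
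\[
 K^{-1}Q_{\rho,\delta}\le\sum_UX_t^*Z_U\otimes X_t^*Z_U\le KQ_{\rho,\delta}.
\]
Taking determinants at $\rho=\delta$ gives the first part of iv). The inequality also says that $X_t$ is $K$-bi-Lipschitz for $\dist_{\rho,\delta}$. The second part of iv) follows from \eqref{scal} and the boundedness of $\dd_\delta$.
\end{proof}

\begin{proposition}\label{reduce}
A process $u$ solves \eqref{SPDE} on $I$ if and only if $v_t=e^{-H_t}\,u_t\circ X_t$ is an adapted solution of $\partial_tv=L_tv$. Here $L$ is a random operator of class $\Cl_Y(\lambda,K)$, with $K$ admissible.
\end{proposition}

\begin{proof}
This is the It\^o--Wentzell formula in weak form; see also \cite{Kr1,ASV}. Put $T_t\varphi=e^{H_t}(\varphi\circ X_t)\det\nabla X_t$, so that $(u_t,\varphi)=(v_t,T_t\varphi)$. For smooth $\varphi$, It\^o's formula and the method of characteristics \cite[Chapter 6]{Kunita} give
\[
 dT_t\varphi=T_t\GG_k^*\varphi\circ dW^k_t,\qquad dT_t^{-1}\varphi=-\GG_k^*T_t^{-1}\varphi\circ dW^k_t .
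\]
Define $L_t$ by $(L_tv_t,\varphi)=(\LL_tu_t,T_t^{-1}\varphi)$. The two implications follow from the product rule, in the duality of $H^{-2}$ and $H^2$, applied to $(u_t,T_t^{-1}\varphi)$ and to $(v_t,T_t\varphi)$. A change of variables shows that $L_t$ has the form \eqref{form} with matrix $a_t\circ X_t$ and
\[
 \kappa\le C\sup_{t\in I}\big(1+\|\nabla_YH_t\|_\infty^2+\|\nabla_Y\log\det\nabla X_t\|_\infty^2\big)\le K .\qedhere
\]
\end{proof}

Hence the Cauchy problem for \eqref{SPDE} is well posed. If $P$ is the evolution of $L$, its solution operators are
\begin{equation}\label{PP}
 \PP_{s,t}\phi=\Big(e^{H_t}P_{s,t}\big(e^{-H_s}\phi\circ X_s\big)\Big)\circ X_t^{-1}.
\end{equation}
The choice $I=[0,1]$ defines them for all $s\le t$ at once. Two frames differ by a time-independent diffeomorphism and a time-independent factor, so \eqref{PP} holds in every frame.

\section{Time-dependent comparison principle}\label{sec4}

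In this section the fields $Y$ are deterministic, $\nabla=\nabla_Y$, and $C$ depends only on $\lambda$.

\subsection{Preliminary facts}\label{prelim}

Suppose first that the coefficients in \eqref{form} have bounded $x$-derivatives of all orders; we call this the smooth case. The symmetric part of $a$ then has a smooth square root. By the Feynman--Kac formula, a smooth positive datum gives a solution that is smooth in $x$, Lipschitz in $t$ and bounded away from zero.

In general, Friedrichs' commutator lemma shows that every weak solution with $v,\nabla v\in L^2_{t,x}$ is continuous in $L^2$ and satisfies the energy identity. This gives uniqueness and
\begin{equation}\label{energy}
 \|P_{s,t}\|_{L^2\to L^2}\le e^{C\kappa(t-s)} .
\end{equation}
Mollifying the coefficients in $x$ preserves the class. Weak limits of the corresponding solutions $v_n$ give existence. The energy identity for $v_n-v$ then shows that the approximating evolutions converge strongly in $L^2$. In particular $P_{s,t}$ preserves positivity.

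Three operations will be used on an evolution $P$ of class $\Cl_Y(\lambda,\kappa)$.
\begin{itemize}
\item[(a)] \emph{Adjoint.} After reversal of time, $P^*$ is an evolution with the same $\lambda$ and $\kappa$.
\item[(b)] \emph{Conjugation.} If $\psi=\psi(x)$ is Lipschitz, then $e^\psi Pe^{-\psi}$ is of class $\Cl_Y\big(\lambda,C(\kappa+\|\nabla\psi\|_\infty^2)\big)$.
\item[(c)] \emph{Powers.} In the smooth case, for real $q$ with $|q|\ge1$, there is an evolution $P^{(q)}$ of class $\Cl_Y(\lambda,Cq^2\kappa)$ such that $(P_{s,t}f)^q\le P^{(q)}_{s,t}(f^q)$ for smooth $f>0$.
\end{itemize}
The first two are immediate from \eqref{form}. For (c), note that a positive solution $u$ satisfies
\[
 \partial_tu^q=-Y_j^*\big(a\nabla u^q+qbu^q\big)^j+\tilde b\cdot\nabla u^q+qcu^q-q(q-1)u^q(a\nabla\log u+b)\cdot\nabla\log u .
\]
Since $q(q-1)\ge0$, the last term is at most $\frac\lambda4q(q-1)|b|^2u^q$, and (c) follows from the maximum principle.

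\subsection{Proof of Theorem \ref{comp}}\label{pcomp}

By approximation we may assume that we are in the smooth case and that $\phi,\psi$ are smooth and positive. Primes mark the coefficients of $P'$. For $\sigma\in[s,t]$ set
\[
 u=P_{s,\sigma}\phi,\qquad f=P'_{s,\sigma}\phi,\qquad g=(P'_{\sigma,t})^*\psi .
\]
The number $\Pi=(f,g)=(\psi,P'_{s,t}\phi)$ does not depend on $\sigma$, so $m=fg/\Pi$ is a probability density. Put
\[
 \xi=\nabla\log f,\qquad\eta=\nabla\log g,\qquad\zeta=\nabla\log u .
\]
For a smooth function $F(x)$, formula \eqref{form} gives
\[
 \frac{d}{d\sigma}\int mF=\frac{(L'f,gF)-(L'(fF),g)}{\Pi}=\int m\,w\cdot\nabla F,\qquad w:=(a')^{\top}\eta-a'\xi-b'-\tilde b' .
\]
Moreover $\int m\,\partial_\sigma\log u=(Lu,m/u)$ and $\nabla(m/u)=(m/u)(\xi+\eta-\zeta)$. Hence
\begin{equation}\label{du}
 \frac{d}{d\sigma}\int m\log u=\int m\Big((a\zeta+b)\cdot(\zeta-\xi-\eta)+(\tilde b+w)\cdot\zeta+c\Big).
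\end{equation}
In the same way, using $\int m\,\partial_\sigma\log f=-\int m\,\partial_\sigma\log g=(L'f,g)/\Pi$, we find
\begin{align}
 \frac{d}{d\sigma}\int m\log f&=\int m\big(-a'\xi\cdot\xi-b'\cdot(\xi+\eta)+c'\big),\label{df}\\
 \frac{d}{d\sigma}\int m\log g&=\int m\big(a'\eta\cdot\eta-\tilde b'\cdot(\xi+\eta)-c'\big).\label{dg}
\end{align}
In \eqref{du} the term $a\zeta\cdot\zeta\ge\lambda^{-1}|\zeta|^2$ absorbs all the terms that are linear in $\zeta$. With $\mathcal D=\int m(|\xi|^2+|\eta|^2)$, we obtain from \eqref{du}--\eqref{dg}
\[
 \frac{d}{d\sigma}\int m\log\frac uf\ge-C_0\mathcal D-C\kappa,\qquad\frac{d}{d\sigma}\int m\log\frac gf\ge\frac{\mathcal D}{2\lambda}-C\kappa,
\]
where $C_0=C_0(\lambda)$. Let $\beta=2\lambda C_0$. Then
\[
 \mathcal F(\sigma)=\int m\Big(\log\frac uf+\beta\log\frac gf\Big)\qquad\text{satisfies}\qquad\mathcal F(t)\ge\mathcal F(s)-C\kappa(t-s).
\]
At time $s$ we have $u=f=\phi$, and Jensen's inequality gives
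\[
 \mathcal F(s)\ge-\beta\log\int m\frac fg=-\beta\log\frac{\|\phi\|_2^2}{\Pi}=\beta\log\Pi .
\]
At time $t$ we have $g=\psi$, and Jensen's inequality gives
\[
 \mathcal F(t)\le\log\int m\frac uf+\beta\log\int m\frac gf=\log(\psi,P_{s,t}\phi)-(1+\beta)\log\Pi .
\]
The theorem follows with $\theta=1+2\beta$.\qed

\subsection{Transfer of upper bounds}

Read from right to left, Theorem \ref{comp} passes a gain of integrability from one evolution to all the others in its class. Moser's iteration then gives a pointwise bound.

\begin{proposition}\label{transfer}
Let $I$ be an interval, let $\Theta(x)$ be smooth and positive with $|\nabla\log\Theta|^2\le\kappa$, and let $\nu=dx/\Theta$. Suppose that some evolution $P^0$ of class $\Cl_Y(\lambda,\kappa)$, with smooth coefficients, satisfies for some $A\ge1$
\begin{equation}\label{hyp}
 \|P^0_J\|_{L^2(\nu)\to L^\infty}\le A_J:=\exp\big(A(|I|/|J|)^{1/4}\big)\qquad\text{for all }J\subset I .
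\end{equation}
Then, for every evolution $P$ of class $\Cl_Y(\lambda,\kappa)$ and every $[s,t]\subset I$ with $t-s\ge|I|/8$, the operator $P_{s,t}$ has a kernel $p$ with respect to Lebesgue measure, and
\[
 p(t,x;s,y)\le\Theta(y)^{-1}\exp\big(C(A^2+\kappa|I|)\big).
\]
\end{proposition}

\begin{proof}
We may assume that $P$ has smooth coefficients and that $\kappa\ge16/|I|$. In this proof all norms and adjoints refer to $\nu$. By (b), applied to powers of $\Theta$, the adjoints stay in the class up to a constant factor in $\kappa$, and both \eqref{energy} and Theorem \ref{comp} hold in $L^2(\nu)$.

Let $\kappa|J|\le1$. We claim that
\begin{equation}\label{L3}
 \|P^0_J\|_{2\to3}+\|(P^0_J)^*\|_{2\to3}\le CA_J .
\end{equation}
The first bound follows from \eqref{hyp} and \eqref{energy}. The adjoint maps $L^1$ to $L^2$ with norm at most $A_J$. It maps $L^4$ to $L^4$ with norm at most $C$, by (c) with $q=2$. Interpolation gives the second bound.

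Now let $P'$ be of class $\Cl_Y(\lambda,\kappa')$, with $\kappa'\ge\kappa$ and $\kappa'|J|\le C$. Let $f\ge0$, $\|f\|_2=1$ and $E=\{P'_Jf>\ell\}$. Apply Theorem \ref{comp} with $\psi=\nu(E)^{-1/2}\mathbf 1_E$. It gives
\[
 \big(\ell\,\nu(E)^{1/2}\big)^\theta\le C\nu(E)^{-1/2}\int_EP_J^0f\,d\nu\le CA_J\nu(E)^{1/6}.
\]
This is a weak type estimate with exponent $6\theta/(3\theta-1)>2$. Together with \eqref{energy} it yields, for some $\chi=\chi(\lambda)>1$,
\begin{equation}\label{gain}
 \|P'_J\|_{2\to2\chi}\le CA_J^C .
\end{equation}

Let $u$ be a smooth positive solution of the equation of $P$ on a subinterval $[s',t']$ of $I$ of length at least $|I|/16$. Put $t_i=t'-\chi^{-2i}/\kappa$ for $i\ge0$. Apply (c) with $q=\chi^i$, and then \eqref{gain} to $P^{(q)}$ on $[t_i,t_{i+1}]$. We get
\[
 \log\|u_{t_{i+1}}\|_{2\chi^{i+1}}\le\log\|u_{t_i}\|_{2\chi^i}+CA\chi^{-i}\big(\chi^{2i}\kappa|I|\big)^{1/4}.
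\]
Sum over $i$, and use \eqref{energy} on $[s',t_0]$. This gives
\[
 \|P_{s',t'}\|_{2\to\infty}\le\exp\big(C(A^2+\kappa|I|)\big).
\]
By the second bound in \eqref{L3}, the same argument applies to the adjoint, so $\|P_{s',t'}\|_{1\to2}$ obeys the same estimate. Splitting $[s,t]$ at its midpoint bounds $\|P_{s,t}\|_{1\to\infty}$, which is the assertion.
\end{proof}

\section{Estimates of the fundamental solution}\label{sec5}

The \emph{model equation} is \eqref{SPDE} with $\LL=\frac12\sum_jV_j^2$ and $h=0$. We denote its solution operators by $\PP^0_{s,t}$. They are Markov operators. In the frame of $I=[s_0,s_0+\delta^2]$ they correspond to the evolution $P^0$ of $\frac12\sum_jY_j^2$, which is of class $\Cl_Y(\lambda,K)$.

\subsection{A control problem on a nilpotent group}

Let $\mathbb A$ be the free associative algebra on letters $\mathsf v_j,\mathsf s_k$, truncated above degree $r$. Let $\nn\subset\mathbb A$ be the Lie algebra spanned by the brackets that contain at least one $\mathsf v_j$, and let $\mathfrak s$ be the Lie algebra generated by the $\mathsf s_k$. Denote by $\Delta_{\rho,\delta}$ the automorphism $\mathsf v_j\mapsto\rho\mathsf v_j$, $\mathsf s_k\mapsto\delta\mathsf s_k$. We use the Euclidean norm for which the words are orthonormal. Let $\pi$ be the linear map that sends a word of length at most $r$ to the corresponding product of the operators $V_j,S_k$.

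Let $w_t\in\exp\mathfrak s$ solve $dw_t=-w_t\mathsf s_k\circ dW^k_t$ with $w_{s_0}=1$, and put
\[
 \mathsf y_j(t)=\Ad(w_t)\mathsf v_j=w_t\mathsf v_jw_t^{-1}=\sum_{|\alpha|<r}(-1)^{|\alpha|}W_t^\alpha\ad_{\mathsf s}^\alpha\mathsf v_j\in\nn .
\]
Lemma \ref{flowlem} ii) gives
\begin{equation}\label{approx}
 \|Y_j(t)-\pi(\mathsf y_j(t))\|_\infty\le K\delta^r .
\end{equation}
For a control $\beta\in L^\infty(I;\R^{d_0})$, solve $\dot g_t=g_t\,\beta^j(t)\mathsf y_j(t)$ with $g_{s_0}=1$, and set $\mathcal E(\beta)=\log g_{s_0+\delta^2}\in\nn$. Note that $\mathcal E(\rho\beta)=\Delta_{\rho,1}\mathcal E(\beta)$.

\begin{lemma}\label{control}
There is an admissible $K$ with the following property. Almost surely there exist step functions $\beta_u$, for $u\in\nn$ with $|u|\le1$, each with at most $C$ steps, such that
\[
 \mathcal E(\beta_u)=\Delta_{1,\delta}u,\qquad\|\beta_u\|_\infty\le K\delta^{-2},\qquad\|\beta_u-\beta_{u'}\|_\infty\le K\delta^{-2}|u-u'| .
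\]
\end{lemma}

\begin{proof}
By Brownian scaling we may take $I=[0,1]$. We first prove the statement with a deterministic constant, on an event of positive probability.

The span of the elements $\Ad(w)\mathsf v_j$, $w\in\exp\mathfrak s$, is invariant under each $\ad\mathsf s_k$. These elements therefore generate $\nn$. By Chow's theorem there are finitely many of them, $\mathsf z_i=\Ad(w^i)\mathsf v_{j_i}$ for $1\le i\le N$, such that
\begin{equation}\label{poly}
 \vartheta\mapsto\log\big(e^{\vartheta_1\mathsf z_1}\cdots e^{\vartheta_N\mathsf z_N}\big)
\end{equation}
is a submersion at some point. Appending the inverse factors, we may assume that its value at this point is $0$.Let $t_i=i/(N+1)$ and $0<\e<1/(N+1)$. Consider the controls whose $j_i$-th component equals $\vartheta_i/\e$ on $[t_i,t_i+\e]$, and which vanish otherwise. On the event
\begin{equation}\label{good}
 |w_t-w^i|\le\e_0\qquad\text{for }t\in[t_i,t_i+\e],\quad i=1,\dots,N,
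\end{equation}
$\mathcal E$ is a polynomial in $\vartheta$ whose coefficients are within $C\e_0$ of those of \eqref{poly}, uniformly in $\e$. Fix $\e_0$ small. By the inverse function theorem, this polynomial has a right inverse on a fixed ball about $0$, which is bounded and Lipschitz with deterministic constants. After multiplying the controls by a constant, we may take the unit ball. By the support theorem and the independence of increments, the event $\{|w_{t_i}-w^i|<\e_0/2\text{ for all }i\}$ has positive probability. Since $w$ is continuous, \eqref{good} has probability $p_0>0$ for some fixed $\e$.

Call an interval good if \eqref{good} holds for the rescaled increments of $W$ on it. Let $n$ be the least integer such that one of the $n$ equal parts of $[0,1]$ is good. Then $P(n>l)\le(1-p_0)^l$. Let $t'$ be the left endpoint of the first good part. Take the controls constructed above on that part, multiply them by $\rho$ and extend them by zero. This gives
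\[
 \mathcal E=\Ad(w_{t'})\Delta_{\rho,n^{-1/2}}u',\qquad|u'|\le1 .
\]
Choose $\rho=n^r\sup_t\|\Ad(w_t)^{-1}\|$. The equation $\mathcal E=u$ then determines $u'$ as a linear function of $u$, of norm at most $1$. The lemma holds with $K=Cn\rho$, which has all moments.
\end{proof}

\subsection{Bounds for the model equation}

\begin{lemma}\label{minor}
There is an admissible $K$ such that a.s., for every $x$,
\[
 P^0_I(x,dy)\ge\Lambda_\delta(x)^{-1}e^{-KD_\delta(x,y)^2}\,\mathbf 1_{\{K\delta D_\delta(x,y)\le1\}}\,dy .
\]
\end{lemma}

\begin{proof}
Fix $\omega$. Let $K_1$ dominate the constants in Lemmas \ref{flowlem} and \ref{control}, as well as a sufficiently large deterministic number. Let $K_2$ be a sufficiently high power of $K_1$. Take $\rho$ with $K_2\delta\le\rho\le1/K_2$, and put $R=\rho/\delta$. We shall prove that
\begin{equation}\label{goal}
 P^0_I(x,dy)\ge\Lambda_\delta(x)^{-1}e^{-CR^2}\,\mathbf 1_{\{\dd_\delta(x,y)\le\rho/K_2\}}\,dy .
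\end{equation}
The lemma follows by using $\rho=nK_2\delta$ on the set $\{n\le D_\delta(x,\cdot)<n+1\}$, for $n=1,2,\dots$

We work in the chart $\Phi=\Phi_{x,\rho,\delta}$, with the reversed time $t(\sigma)=s_0+(1-\sigma)\delta^2$, $\sigma\in[0,1]$. By \eqref{chart} and Lemma \ref{flowlem} iii), the fields $\tilde Y_j(\sigma)=\Phi^*(\rho Y_j(t(\sigma)))$ are bounded in $C^5$ by $CK_1$. We multiply them by a fixed cut-off function, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Let $\Psi_\sigma$ be the stochastic flow of
\begin{equation}\label{aux}
 d\zeta_\sigma=R^{-1}\tilde Y_j(\sigma,\zeta_\sigma)\circ dB^j_\sigma ,
\end{equation}
where $B$ is a Wiener process on an auxiliary probability space. Until it leaves $B_{1/2}$, the process $\Psi_\sigma(0)$ is the diffusion that represents $P^0_I(x,\cdot)$, read in the chart.

\emph{Step 1: a family of controls.} By \eqref{chart} there is a linear map $u:\R^d\to\nn$, of norm at most $C$, such that the field $\Phi^*\pi(\Delta_{\rho,\delta}u(z))$ takes the value $z$ at the origin. Its time-one flow sends $0$ to $z+O(|z|^2)$. Put $\e=K_1^{-3}$ and $\eta=\e^{r+1}$. For $|z|\le\eta$ the element $u'=-\Delta_{1/\e,1}u(z)$ has norm at most $1$. The control $\beta=\e\rho\beta_{u'}$ satisfies $\mathcal E(\beta)=-\Delta_{\rho,\delta}u(z)$. Set $\gamma_z(\sigma)=-\delta^2\rho^{-1}\beta(t(\sigma))$. Then
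\[
 \|\gamma_z\|_\infty\le K_1^{-2},\qquad\|\gamma_z-\gamma_{z'}\|_\infty\le K_1^C|z-z'| .
\]
The solution of $\dot\zeta=\gamma_z^j\tilde Y_j(\zeta)$ with $\zeta_0=0$ stays in $B_{1/8}$. We claim that its endpoint $F_0(z)$ satisfies
\begin{equation}\label{F0}
 |F_0(z)-z|\le C\eta^2+C\rho\le\eta/4 .
\end{equation}

To see this, consider the same equation on $\T^d$. By \eqref{approx} and Gronwall's lemma, replacing $Y_j$ by $\pi(\mathsf y_j)$ moves the endpoint by at most $C\rho^{r+1}$. The new equation is driven by a field $\pi(\Delta_{\rho,\rho}\mathsf x_\sigma)$, where $\mathsf x_\sigma\in\nn$ and $|\mathsf x_\sigma|\le1$. For any equation of this form and any smooth $f$, iterating the fundamental theorem of calculus shows that the value of $f$ at the endpoint is
\[
 (\pi(g_1)f)(x)+O\big(\rho^{r+1}\big),\qquad\text{where }\dot g_\sigma=g_\sigma\Delta_{\rho,\rho}\mathsf x_\sigma,\quad g_0=1 .
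\]
Since time has been reversed, $g_1=\exp(-\mathcal E(\beta))=\exp(\Delta_{\rho,\delta}u(z))$. The constant field $\pi(\Delta_{\rho,\delta}u(z))$ is of the same form and has the same $g_1$. So the two endpoints are at Euclidean distance at most $C\rho^{r+1}$. As $Q_{\rho,\delta}\ge\rho^{2r}/C$, their distance in the chart is at most $C\rho$. This proves \eqref{F0}.

\emph{Step 2: adding the noise.} The coefficients of \eqref{aux} have $C^5$-norm at most $CK_1/R\le1$. By the usual moment estimates and Sobolev's embedding, there is an event $\mathcal A$ of probability at least $\frac12$ on which
\[
 \sup_\sigma\|\Psi_\sigma-\mathrm{id}\|_{C^2}\le CK_1/R,\qquad\sup_\sigma|B_\sigma|\le C .
\]
Let $\zeta^z$ solve \eqref{aux} from $0$, with $B$ replaced by $B+R\int_0^\cdot\gamma_z\,d\sigma$. Then $\zeta^z_\sigma=\Psi_\sigma(\bar\zeta_\sigma)$, where $\bar\zeta$ solves the ordinary equation with field $\gamma_z^j\Psi_\sigma^*\tilde Y_j$. On $\mathcal A$, Gronwall's lemma shows that all the paths $\zeta^z$ stay in $B_{1/2}$, that $F(z):=\zeta_1^z$ is $K_1^C$-Lipschitz, and that
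\[
 |F(z)-F_0(z)|\le CK_1/R\le\eta/4 .
\]
By \eqref{F0} and Brouwer's theorem, $F(\bar B_\eta)\supset B_{\eta/2}$. Hence, on $\mathcal A$, every Borel set $E\subset B_{\eta/2}$ satisfies
\begin{equation}\label{area}
 |\{z\in\bar B_\eta:F(z)\in E\}|\ge K_1^{-C}|E| .
\end{equation}

\emph{Step 3: change of measure.} The function $\gamma_z$ has at most $C$ steps, so $|\int\gamma_z\cdot dB|\le C$ on $\mathcal A$. The Cameron--Martin formula gives, for each $z$,
\[
 P^0_I(x,\Phi(E))\ge e^{-CR^2}\,\mathrm{Prob}\big(\mathcal A\cap\{F(z)\in E\}\big).
\]
Average over $z$ and use \eqref{area}. By Lemma \ref{geom} ii),
\[
 P^0_I(x,\Phi(E))\ge e^{-CR^2}K_1^{-C}|E|\ge e^{-CR^2}K_1^{-C}R^{-rd}\,\frac{|\Phi(E)|}{\Lambda_\delta(x)},
\]
and $\Phi(B_{\eta/2})$ contains $\{\dd_\delta(x,\cdot)\le\rho/K_2\}$. Since $R\ge K_1$, this proves \eqref{goal}.
\end{proof}

This local lower bound gives the global one by Aronson's chaining. It also gives the upper bound, by a splitting argument of Doeblin type. From now on $\nu_\delta=dx/\Lambda_\delta$.

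\begin{proposition}\label{model}
There is an admissible $K$ such that a.s.:
\begin{itemize}
\item[i)] $P^0_I(x,dy)\ge\Lambda_\delta(x)^{-1}e^{-KD_\delta(x,y)^2}dy$ for every $x$;
\item[ii)] $\|P^0_J\|_{L^2(\nu_\delta)\to L^\infty}\le\exp\big(K(|I|/|J|)^{1/4}\big)$ for every interval $J\subset I$.
\end{itemize}
\end{proposition}

\begin{proof}
i) Where the indicator in Lemma \ref{minor} vanishes we have $\delta^{-2}\le K^2D_\delta^2$. Also $\Lambda_\delta^{-1}\le e^{C/\delta^2}$. So it suffices to prove that $P^0_I(x,dy)\ge e^{-K/\delta^2}dy$.

Fix $x,y$ and an integer $n$. Let $I_{n,i}=[t_{i-1},t_i]$ and $\delta_n=\delta/\sqrt n$. By \eqref{union}, the constants of Lemma \ref{minor} for these intervals are at most $Kn^{1/(4r)}$. Take equally spaced points $z_0=y,\dots,z_n=x$ on a shortest segment. Let $y_i$ be any points with $|y_i-X_{t_i}(z_i)|\le1/n$. Lemma \ref{flowlem} i) gives $|X_{t_{i-1},t_i}^{-1}(y_i)-y_{i-1}|\le CK^2/n$. Thus, by \eqref{elem},
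\[
 \delta_nD_{\delta_n}\big(X_{t_{i-1},t_i}^{-1}(y_i),y_{i-1}\big)\le CK^2n^{-1/(2r)} .
\]
Choose $n=\lceil(CK^3)^{4r}\rceil$. Then Lemma \ref{minor} applies at each step and gives
\[
 \PP^0_{I_{n,i}}(y_i,dy_{i-1})\ge C^{-1}e^{-n/\delta^2}dy_{i-1}.
\]
By the Chapman--Kolmogorov identity, $P^0_I(x,\cdot)$ dominates $(C^{-1}n^{-d}e^{-n/\delta^2})^n$ times Lebesgue measure near $y$. As $y$ is arbitrary and $n$ is admissible, i) follows.

ii) Lemmas \ref{geom} ii) and \ref{flowlem} iii) give
\begin{equation}\label{logL}
 |\nabla_Y\log\Lambda_\delta|\le K/\delta .
\end{equation}
By Lemma \ref{flowlem} i) and iv), composition with $X_t^{\pm1}$ changes $L^2(\nu_\delta)$-norms by a factor at most $K$. So we may work with $\PP^0$ instead of $P^0$, and \eqref{energy} and (b) give
\begin{equation}\label{wL2}
 \|\PP^0_{s,t}\|_{L^2(\nu_\delta)\to L^2(\nu_\delta)}\le e^K,\qquad[s,t]\subset I .
\end{equation}

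Choose a number $M\ge1$ such that, for every interval, the constant in Lemma \ref{minor} is at most $M$ with probability at least $\frac12$. Call an interval regular when this happens. Let $J$ be regular, of length $\bar\delta^2\le(2M)^{-2}$. By Lemmas \ref{minor} and \ref{geom} iii), each measure $\PP^0_J(x,\cdot)$ dominates $\e$ times the uniform distribution on some $\dd_{\bar\delta}$-ball of radius $\bar\delta$, where $\e>0$ is deterministic. Hence
\begin{equation}\label{doeblin}
 \|\PP^0_Jf\|_\infty\le(1-\e)\|f\|_\infty+C\|f\|_{L^2(\nu_{\bar\delta})} .
\end{equation}
On every interval, $\PP^0_J$ is a contraction for the supremum norm.

Put $t_i=s_0+\delta^2/(4M^2i)$ and $J_i=[t_{i+1},t_i]$ for $i\ge1$. Let $N_i$ be the number of regular intervals among $J_1,\dots,J_{i-1}$. By independence, $N_i\to\infty$ a.s., and $(1-\e)^{N_i}$ decays exponentially in every $L^p(\Omega)$. Iterating \eqref{doeblin} backwards in time and using \eqref{elem} and \eqref{wL2}, we get for continuous $f$
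\[
 \|\PP^0_If\|_\infty\le\|\PP^0_{s_0,t_1}f\|_\infty\le Ce^K\sum_{i\ge1}(1-\e)^{N_i}i^C\,\|f\|_{L^2(\nu_\delta)} .
\]
The sum is admissible. Thus $\|\PP^0_I\|_{L^2(\nu_\delta)\to L^\infty}\le e^K$ with a new $K$.

Finally, any $J\subset I$ contains some $I_{n,i}$ with $n=\lceil2|I|/|J|\rceil$. We use \eqref{wL2} before $I_{n,i}$, the bound just proved on $I_{n,i}$, and the contraction property after it. By \eqref{union} and \eqref{elem}, the norm of $\PP^0_J$ is at most $e^Kn^C\exp(Kn^{1/4})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pmain}

We work in the frame of $I$, with $\delta^2=|I|$, and write $D=D_\delta$ and $\Lambda=\Lambda_\delta$. Let $P$ be the evolution of Proposition \ref{reduce}.

\emph{Step 1: upper bound.} We follow Davies \cite{Davies}. Let $[s,t]\subset I$ with $t-s\ge|I|/8$. For $\rho\in[\delta,1]$, $\gamma\ge0$ and $y_0\in\T^d$, put $\psi=\gamma\dist_{\rho,\delta}(\cdot,y_0)$. Then $|Z_U\psi|\le\gamma$ a.e., so Lemma \ref{flowlem} iii) gives $|\nabla_Y\psi|\le K\gamma/\rho$. We apply Proposition \ref{transfer} to $e^\psi Pe^{-\psi}$, with $\Theta=\Lambda$ and $\kappa=K(\delta^{-2}+\gamma^2\rho^{-2})$. Its hypotheses hold by \eqref{logL} and Proposition \ref{model} ii). Letting the parameters run through countable dense sets, we get for a.e.\ $x,y$ and all $\gamma,\rho$
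\[
 p(t,x;s,y)\le\Lambda(y)^{-1}\exp\Big(K+K\gamma^2\delta^2\rho^{-2}-\gamma\dist_{\rho,\delta}(x,y)\Big).
\]
If $\dd_\delta(x,y)\le\delta$, take $\gamma=0$. Otherwise take $\rho=\min\{\dd_\delta(x,y),1\}$ and $\gamma=\rho^2/(2K\delta^2)$. Then $\dist_{\rho,\delta}(x,y)\ge1$ and $\dd_\delta(x,y)\le C\rho$. Using also Lemma \ref{geom} iii), we conclude that
\begin{equation}\label{up}
 p(t,x;s,y)\le\frac{\exp\big(K-D(x,y)^2/K\big)}{\max\{\Lambda(x),\Lambda(y)\}} .
\end{equation}

\emph{Step 2: total mass.} The proof of \eqref{up} applies to every evolution of class $\Cl_Y(\lambda,K\delta^{-2})$. By Lemma \ref{geom} iii), such an evolution and its adjoint therefore map $1$ to a function bounded by $e^K$. Since $P$ is of class $\Cl_Y(\lambda,K)$, we can apply this to $P^{(q)}$ with $q=\pm1/\delta$, and likewise for the adjoint. By (c),
\begin{equation}\label{mass}
 |\log P_{s,t}1|+|\log P_{s,t}^*1|\le K\delta .
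\end{equation}
This holds first in the smooth case, and then in general by approximation.

\emph{Step 3: lower bound.} Let $[s,t]\subset I$ with $t-s\ge|I|/2$. This interval contains three consecutive intervals $I_{8,i}$. Let $J=[s',t']$ be the middle one. We apply Proposition \ref{model} i) to $J$, and pass to the frame of $I$ by Lemma \ref{flowlem} and \eqref{elem}. This gives
\begin{equation}\label{low0}
 P^0_J(x',dy')\ge\Lambda(x')^{-1}e^{-KD(x',y')^2}dy' .
\end{equation}
For a.e.\ $x,y$ we have $p(t,x;s,y)=(\psi,P_J\phi)$, where now
\[
 \phi=p(s',\cdot\,;s,y),\qquad\psi=p(t,x;t',\cdot\,).
\]
By \eqref{mass}, both functions have integral between $e^{-K}$ and $e^K$. By \eqref{up} and Lemma \ref{geom} iii), the integral of $\phi$ over $\{D(\cdot,y)>CK^2\}$ is at most $\frac12e^{-K}$. The same holds for $\psi$, with centre $x$. So \eqref{low0}, \eqref{up}, the triangle inequality and Lemma \ref{geom} iii) give, with a new $K$,
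\[
 (\psi,P^0_J\phi)\ge\frac{e^{-KD(x,y)^2}}{\Lambda(y)},\qquad\|\phi\|_2\|\psi\|_2\le\frac{e^{KD(x,y)^2}}{\Lambda(y)} .
\]
Theorem \ref{comp} now yields
\begin{equation}\label{low}
 p(t,x;s,y)\ge e^{-K}\frac{(\psi,P^0_J\phi)^\theta}{(\|\phi\|_2\|\psi\|_2)^{\theta-1}}\ge\frac{e^{-2\theta KD(x,y)^2}}{\Lambda(y)} .
\end{equation}

\emph{Step 4: return to the original variables.} By \eqref{PP}, the operator $\PP_{s,t}$ has the kernel
\[
 \Ga(t,x;s,y)=e^{H_t(\hat x)-H_s(\hat y)}\,\frac{p(t,\hat x;s,\hat y)}{\det\nabla X_s(\hat y)},\qquad\hat x=X_t^{-1}(x),\quad\hat y=X_s^{-1}(y).
\]
Note that $X_s(\hat x)=X_{s,t}^{-1}(x)$. Hence \eqref{bounds} follows from \eqref{up}, \eqref{low}, Lemma \ref{flowlem} i) and iv), and \eqref{elem}. Also, by Lemma \ref{flowlem} i), the estimate \eqref{mass} holds for $\PP_{s,t}$.

\emph{Step 5: H\"older continuity.} We use a weighted oscillation seminorm, as in the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. Fix $\tau<t$. For constants $L\ge2$ and $\beta>0$ to be chosen, and $i\ge0$, put
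\[
 \delta_i=\tfrac12L^{-i}\sqrt{t-\tau},\qquad t_i=t-\delta_i^2,\qquad\ell_i=\dd_{\delta_i}/\delta_i .
\]
By \eqref{elem}, $\ell_{i+1}\ge L\ell_i$. Let $u_s=\PP_{\tau,s}f$. By \eqref{bounds}, $\sup_{s\in[t_0,t]}\|u_s\|_\infty$ is at most a random constant times $\|f\|_1$. We normalise this supremum to be $1$. Let $N_i$ be the least constant such that
\[
 |u_{t_i}(x)-u_{t_i}(x')|\le N_i\big(1+\beta\ell_i(x,x')\big)\qquad\text{for a.e. }x,x' .
\]

Let $\bar\PP_i$ be the Markov kernel $\PP_{t_i,t_{i+1}}/\PP_{t_i,t_{i+1}}1$. We use \eqref{bounds}, \eqref{mass} and Lemmas \ref{geom} iii) and \ref{flowlem} iv) on $[t_i,t_{i+1}]$. They provide independent variables $K_i$, with moments bounded uniformly in $i$ and $L$, that have three properties:
\begin{itemize}
\item $|u_{t_{i+1}}-\bar\PP_iu_{t_i}|\le K_i\delta_i$;
\item under any coupling of $\bar\PP_i(x,\cdot)$ and $\bar\PP_i(x',\cdot)$, the mean of $\ell_i$ is at most $K_i(1+\ell_i(x,x'))$;
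\item if $\ell_i(x,x')\le1$, these two laws have a common part of mass at least $e^{-K_i}$.
\end{itemize}
Take a maximal coupling, and treat the cases $\ell_i(x,x')\le1$ and $\ell_i(x,x')>1$ separately. We obtain
\[
 N_{i+1}\le\gamma_iN_i+2K_i\delta_i,\qquad\gamma_i=1-e^{-K_i}+2\beta K_i+\frac{1+2\beta K_i}{\beta L}.
\]
Choose first $\beta$ small and then $L$ large, so that $\sup_iE[\gamma_i]<1$. Then $N_i\le n_i$, where $n_0=2$ and $n_{i+1}=\gamma_in_i+2K_i\delta_i$. By independence, $E[n_i]$ decays exponentially.

One more step of the same kind, over $[t_i,t]$, gives $|u_t(x)-u_t(x')|\le K_i'(n_i+\delta_i)$ whenever $\ell_i(x,x')\le1$. Here the $K'_i$ have uniformly bounded moments. The condition holds when $|x-x'|\le\delta_i^r/C$. By the Borel--Cantelli lemma, $\PP_{\tau,t}$ is a.s.\ bounded from $L^1$ to $C^\alpha$, for a deterministic $\alpha>0$ that does not depend on $\tau,t$.

By Lemmas \ref{geom} iii) and \ref{flowlem} iv), the bounds just used are symmetric in the two space variables. The same proof, with intervals accumulating at $\tau$, therefore applies to $\PP_{\tau,t}^*$. So the kernel is $\alpha$-H\"older continuous in each variable, uniformly in the other.\qed

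\subsection{Proof of Corollary \ref{cor}}\label{pcor}

Suppose that \eqref{dom} holds. For $\delta\le\rho\le1$ we then have
\[
 Q_{\rho,0}\le Q_{\rho,\delta}\le Q_{\rho,\rho}\le CQ_{\rho,0}.
\]
Hence $\Lambda_\delta\asymp\Lambda_{\delta,0}$. By \eqref{scal} and the boundedness of the distances, also $\delta+\dd_\delta\asymp\delta+\dd_0$. So the two forms of \eqref{bounds} are equivalent.

Conversely, suppose that the lower bound holds with $\dd_0$ and $\Lambda_{\delta,0}$. There is a number $M$ such that, for each $I=[0,\delta^2]$, the constants in both forms of \eqref{bounds} are at most $M$ with positive probability. On this event, compare that lower bound with the upper bound in \eqref{bounds} at $x=X_{0,\delta^2}(y)$. We find $\Lambda_\delta\le e^{2M}\Lambda_{\delta,0}$. Since $Q_{\delta,0}\le Q_{\delta,\delta}$, this bound on the ratio of the determinants implies \eqref{dom}.

If $r\le2$, then $Q_{\delta,0}\ge\delta^4/C$, while $Q_{\delta,\delta}-Q_{\delta,0}\le C\delta^4$. So \eqref{dom} holds. It fails in the example of Section \ref{example}, where $r=3$.\qed

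\begin{thebibliography}{99}

\bibitem{ASV} A.~Agresti, M.~Sauerbrey and M.~Veraar. A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise. arXiv:2511.12692.

\bibitem{BAL} G.~Ben Arous and R.~L\'eandre. D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale I, II. \emph{Probab. Theory Related Fields} 90 (1991), 175--202 and 377--402.

\bibitem{BCN} F.~Bugini, M.~Coghi and T.~Nilssen. Malliavin calculus for rough stochastic differential equations. arXiv:2402.12056.

\bibitem{CM} M.~Chaleyat-Maurel and D.~Michel. Hypoellipticity theorems and conditional laws. \emph{Z. Wahrsch. Verw. Gebiete} 65 (1984), 573--597.

\bibitem{Davies} E.~B.~Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{FS} E.~B.~Fabes and D.~W.~Stroock. A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash. \emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

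\bibitem{HM} M.~Hairer and J.~C.~Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{JSC} D.~Jerison and A.~S\'anchez-Calle. Estimates for the heat kernel for a sum of squares of vector fields. \emph{Indiana Univ. Math. J.} 35 (1986), 835--854.

\bibitem{Kr1} N.~V.~Krylov. H\"ormander's theorem for stochastic partial differential equations. arXiv:1309.5543.

\bibitem{Kr2} N.~V.~Krylov. Hypoellipticity for filtering problems of partially observable diffusion processes. arXiv:1309.5545.

\bibitem{Kunita} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{KS} S.~Kusuoka and D.~Stroock. Applications of the Malliavin calculus, Part III. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987), 391--442.

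\bibitem{Leonard} C.~L\'eonard. A survey of the Schr\"odinger problem and some of its connections with optimal transport. \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1533--1574.

\bibitem{NSW} A.~Nagel, E.~M.~Stein and S.~Wainger. Balls and metrics defined by vector fields I: Basic properties. \emph{Acta Math.} 155 (1985), 103--147.

\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{NS} J.~R.~Norris and D.~W.~Stroock. Estimates on the fundamental solution to heat flows with uniformly elliptic coefficients. \emph{Proc. London Math. Soc.} 62 (1991), 373--402.

\bibitem{PP} A.~Pascucci and A.~Pesce. The parametrix method for parabolic SPDEs. arXiv:1803.06543.

\bibitem{PP2} A.~Pascucci and A.~Pesce. On stochastic Langevin and Fokker--Planck equations: the two-dimensional case. \emph{J. Differential Equations} 310 (2022), 443--483.

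\bibitem{Sowers} R.~B.~Sowers. Short-time geometry of random heat kernels. \emph{Mem. Amer. Math. Soc.} 132 (1998), no.~629.

\bibitem{Street} B.~Street. Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius. \emph{Rev. Mat. Iberoam.} 27 (2011), 645--732.

\bibitem{Sturm} K.-T.~Sturm. Analysis on local Dirichlet spaces III. The parabolic Harnack inequality. \emph{J. Math. Pures Appl.} 75 (1996), 273--297.

\bibitem{TW} T.~Tao and J.~Wright. $L^p$ improving bounds for averages along curves. \emph{J. Amer. Math. Soc.} 16 (2003), 605--638.

\end{thebibliography}

\end{document}
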